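\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mfd}{\mathscr{M}}
\newcommand{\st}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}

\title[Measure estimates without Jacobi fields]{Measure Estimates without Jacobi Fields, and Harnack Inequalities without Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Alexandrov-Bakelman-Pucci measure estimate of Wang and Zhang under a Bakry-\'Emery Ricci lower bound, with the same constants and for every effective dimension $N\in[n,\infty]$. The proof follows one scalar quantity along a geodesic. Bochner's formula bounds it from above, and the triangle inequality bounds it from below. Jacobi fields, the second variation and the cut locus are not needed. We then deduce the Harnack inequalities of Wang and Zhang from the estimate, with no barrier construction and no covering lemma.
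\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the Alexandrov-Bakelman-Pucci (ABP) measure estimate of Wang and Zhang (Thm.1.2 of \cite{WZ}), and of the three Harnack inequalities which they derive from it.

Throughout, $(\Mfd,g)$ is a complete connected smooth Riemannian manifold of dimension $n\ge2$, with distance $\rho$ and reference measure $\nu=e^{-V}\vol_g$, $V\in C^2$. We write $\rho_y=\rho(\cdot,y)$. The modified Laplacian and the Bakry-\'Emery Ricci curvature of effective dimension $N\in[n,\infty]$ are
\[
\Delta_\nu u=\Delta u-\langle\nabla V,\nabla u\rangle,\qquad
\Ric_{N,\nu}=\Ric+\nabla^2V-\frac{dV\otimes dV}{N-n}.
\]
The last term is omitted if $N=\infty$. It is also omitted if $N=n$, in which case $V$ is required to be constant.

The estimate concerns the following sets, which go back to Cabr\'e \cite{Cab}; see also Savin \cite{Savin}.

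\begin{defn}\label{contact}
Let $\Omega\subset\Mfd$ be bounded and open, $u\in C(\overline\Omega)$, $a>0$, and let $E\subset\Mfd$ be compact. We call $(x,y)\in\overline\Omega\times E$ a \emph{contact pair} if $x$ minimizes $u+\frac a2\rho_y^2$ over $\overline\Omega$. The \emph{contact set} $A(a,E/\Omega,u)$ is the compact set of all such $x$.
\end{defn}

Put $\st(k)=\sinh(k)/k$ and $\st(0)=1$.

\begin{thm}[Measure Estimate]\label{ME}
Let $K,d\ge0$ and $N\in[n,\infty]$. Suppose that $A=A(a,E/\Omega,u)$ lies in $\Omega$ and that $u$ is $C^2$ near $A$. Suppose that every contact pair is joined by a minimizing geodesic of length at most $d$ along which $\Ric_{N,\nu}\ge-Kg$.

If $N<\infty$ and $k=d\sqrt{K/N}$, then
\begin{equation}\label{ME finite}
\nu[E]\le\int_A\Big\{\cosh k+\st(k)\frac{\Delta_\nu u}{Na}\Big\}^N\,d\nu,
\end{equation}
and the expression in braces is nonnegative on $A$.

If $N=\infty$, then
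\begin{equation}\label{ME infinite}
\nu[E]\le\int_A\exp\Big\{\frac{Kd^2}{2}+\frac{\Delta_\nu u}{a}\Big\}\,d\nu .
\end{equation}
\end{thm}

\begin{rem}
For $E\subset\Omega=B_r$ and $d=2r$, these are exactly the two formulas of Thm.1.2 in \cite{WZ}. The curvature bound is printed there on $B_r$, but the proof uses it along the geodesics joining contact pairs, as we do. These geodesics lie in $B_{2r}$, and in $B_r$ if that ball is convex. The Appendix shows that a bound on $B_r$ alone is not sufficient in general.
\end{rem}

In the next three theorems $K\ge0$, $N\in[n,\infty)$, the balls are concentric, and
\[
\Ric_{N,\nu}\ge-Kg\ \text{ on }B_{2R},\qquad u\in C^2(B_{2R})\cap C(\overline B_{2R}),\qquad f\in C(B_{2R}).
\]
We set $\I(f)=R^2\big(\fint_{B_{2R}}|f|^N\big)^{1/N}$, all averages being taken with respect to $\nu$. The positive constants $p_0,C_0,C_2$ depend only on $\sqrt KR$ and $N$, and $C_1(p)$ depends also on $p$.

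\begin{thm}\label{super}
If $u\ge0$ and $\Delta_\nu u\le f$ in $B_{2R}$, then
\[
\Big(\fint_{B_R}u^{p_0}\Big)^{1/p_0}\le C_0\Big\{\inf_{B_R}u+\I(f)\Big\}.
\]
\end{thm}

\begin{thm}\label{sub}
If $\Delta_\nu u\ge f$ in $B_{2R}$, then for every $p>0$
\[
\sup_{B_{R/2}}u\le C_1(p)\Big\{\Big(\fint_{B_R}(u^+)^p\Big)^{1/p}+\I(f)\Big\}.
\]
\end{thm}

\begin{thm}\label{soln}
If $u\ge0$ and $\Delta_\nu u=f$ in $B_{2R}$, then
\[
\sup_{B_{R/2}}u\le C_2\Big\{\inf_{B_{R/2}}u+\I(f)\Big\}.
\]
\end{thm}

\begin{rem}
These statements contain Thm.1.6--1.8 of \cite{WZ}, with the curvature bound on $B_{2R}$ that is used in their proofs (see the Appendix). There $f$ is measured by its $L^{N\eta}$-average for a certain $\eta\ge1$, which dominates the $L^N$-average. By doubling, $B_R$ may be replaced by $B_{R/2}$ in Thm.\ref{super}. The relation $C_0=e^{2/p_0}$ of \cite{WZ} is then obtained by decreasing $p_0$.
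\end{rem}

Estimates such as Thm.\ref{ME} are proved by applying the area formula to the time-one map of $F_t=\exp(t\nabla u/a)$. The Jacobian of $F_t$ satisfies a differential inequality until its first zero. The main difficulty is to show that, at a contact point, there is no zero before time one.

Wang and Zhang \cite{WZ,WZ2} build on the work of Cabr\'e \cite{Cab} and Kim \cite{Kim}. In \cite{WZ} they first exclude cut points and conjugate points, using a result of \cite{CMS}, and then apply a positivity criterion for Jacobi matrices from \cite{Villani}. The most economical earlier argument we know is that of Brendle (\cite{Br1}; \S5 of \cite{Br2}), adapted to weights by Johne \cite{Johne}. It derives an index form inequality from the second variation, proves a vanishing lemma for Jacobi fields, sets up a matrix Riccati equation in a parallel frame, checks that the solution is symmetric, and takes the trace. Han \cite{Han} obtains a related estimate on non-smooth spaces by means of optimal transport and the calculus of $\mathrm{RCD}$ spaces.

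Our proof is scalar throughout. The logarithmic derivative of the Jacobian equals $\Delta_\nu w$, where $w$ solves the Hamilton-Jacobi equation, so the differential inequality is just Bochner's formula. This is the known Eulerian viewpoint (\cite{OV}; Ch.14 of \cite{Villani}). The point we add is that the same function $w$ also disposes of the main difficulty. By the triangle inequality, $w$ is touched from below by a smooth paraboloid. Hence $\Delta_\nu w$ is bounded below, and the Jacobian cannot reach zero. Moving the vertex along the geodesic to make the paraboloid smooth is Calabi's trick \cite{Calabi}. Comparing the Laplacians of two functions which touch along a geodesic is familiar from the splitting theorem (see \cite{EH}).

Harnack inequalities for differential inequalities are usually proved by Moser iteration \cite{Moser,SC}, or by the Krylov-Safonov method \cite{KS}. The latter is used in \cite{Cab,Kim,WZ}, with a barrier, a covering lemma and an induction over level sets. The work closest to our argument is that of Mooney \cite{Mooney} in $\R^n$; see Sen \cite{Sen} for a parabolic version. Mooney replaces the covering by an induction over envelopes of increasing opening. Like him, we use a growth bound to keep contact points near their vertices, and we estimate the loss by the measure of a thin annulus. We need neither the envelopes nor that induction, because for $K=0$ and $\Delta_\nu u\le0$ formula \eqref{ME finite} gives $\nu[E]\le\nu[A]$ \emph{with constant one}. A single contact set therefore fills almost the whole ball. This feature is special to $\Delta_\nu$, and we make no claim about the fully nonlinear operators in the appendix of \cite{WZ}.

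In \S\ref{notations} we list the elementary facts that we use. Thm.\ref{ME} is proved in \S\ref{sec contact}--\S\ref{sec ME}. After some preparation in \S\ref{doubling}, Thm.\ref{super} is proved in \S\ref{HI}, and Thm.\ref{sub} and Thm.\ref{soln} are proved in \S\ref{HII}. The Appendix compares our hypotheses with those printed in \cite{WZ}.

\section{Notations and Standard Facts}\label{notations}

$\bullet$ \textit{Distance.} The function $\rho^2$ is smooth near the diagonal, and there $\nabla(\frac12\rho_y^2)(x)=-\exp_x^{-1}y$. For $\alpha,\beta>0$, the triangle and Cauchy-Schwarz inequalities give
\begin{equation}\label{triangle}
\frac{\rho^2(z,y)}{\alpha+\beta}\le\frac{\rho^2(z,z')}{\alpha}+\frac{\rho^2(z',y)}{\beta}.
\end{equation}
Equality holds if $z'$ divides a minimizing geodesic from $z$ to $y$ in the ratio $\alpha:\beta$.

\smallskip
$\bullet$ \textit{Weak minima.} We say that $h$ has a \emph{weak minimum} at $x$ if $h\ge h(x)-o(\rho_x^2)$ near $x$. This notion is invariant under local diffeomorphisms. If $h$ is $C^2$, it implies $\nabla h(x)=0$ and $\nabla^2h(x)\ge0$, hence $\Delta_\nu h(x)\ge0$.

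\smallskip
$\bullet$ \textit{Bochner's formula.} For a smooth function $w$, commuting two derivatives gives the pointwise identity in
\begin{equation}\label{bochner}
\begin{split}
\tfrac12\Delta_\nu|\nabla w|^2-\langle\nabla w,\nabla\Delta_\nu w\rangle
&=|\nabla^2w|^2+(\Ric+\nabla^2V)(\nabla w,\nabla w)\\
&\ge\frac{(\Delta_\nu w)^2}{N}+\Ric_{N,\nu}(\nabla w,\nabla w).
\end{split}
\end{equation}
Here $1/\infty=0$. The inequality follows from $|\nabla^2w|^2\ge(\Delta w)^2/n$ and, when $n<N<\infty$, from $\frac{(\Delta w)^2}{n}+\frac{\langle\nabla V,\nabla w\rangle^2}{N-n}\ge\frac{(\Delta_\nu w)^2}{N}$.

\section{Contact Pairs}\label{sec contact}

In \S\ref{sec contact}--\S\ref{sec ME} we work under the hypotheses of Thm.\ref{ME}. Replacing $u$ by $u/a$, we assume $a=1$. For $z$ near $A$ put
\[
F_t(z)=\exp_z(t\nabla u(z)).
\]
Fix a contact pair $(x,y)$ and a minimizing geodesic $\gamma:[0,1]\to\Mfd$ from $x$ to $y$ as in the theorem. We first observe that contact persists when the vertex slides along $\gamma$.

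\begin{lem}\label{slide}
For every $s\in(0,1)$, the function $u+\frac1{2s}\rho^2_{\gamma(s)}$ has a minimum at $x$. Moreover $\nabla u(x)=\dot\gamma(0)$, so that $F_t(x)=\gamma(t)$.
\end{lem}

\begin{proof}
By \eqref{triangle},
\[
u+\frac{\rho^2_{\gamma(s)}}{2s}\ \ge\ u+\frac{\rho_y^2}{2}-\frac{\rho^2(\gamma(s),y)}{2(1-s)} .
\]
Equality holds at $x$, where the right side is minimal. For small $s$ the left side is differentiable at $x$, with gradient $\nabla u(x)-\dot\gamma(0)$, which must vanish.
\end{proof}

\section{Hamilton-Jacobi Equation and Jacobi Determinant}

The Jacobian of $F_t$ at $x$ with respect to $\nu$ is
\[
J(t)=J_x(t)=e^{V(x)-V(\gamma(t))}\,|\det dF_t(x)| .
\]
It is continuous on $[0,1]$, and $J(0)=1$. The next lemma is the core of the proof.

\begin{lem}\label{jacobian}
$J$ is positive on $[0,1)$. On this interval $m=(\log J)'$ satisfies
\begin{equation}\label{ode}
m'+\frac{m^2}{N}\le Kd^2,\qquad m(0)=\Delta_\nu u(x).
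\end{equation}
\end{lem}

\begin{proof}
The statement involves only the $2$-jet of $u$ at $x$, so we replace $u$ by a smooth function with the same $2$-jet. The minima in Lem.\ref{slide} remain weak minima. Let $T\in(0,1]$ be maximal with $J>0$ on $[0,T)$.

\smallskip
\emph{Upper bound.} For $t<T$, the map $(t,z)\mapsto(t,F_t(z))$ is invertible near $(t,x)$. Hence
\begin{equation}\label{action}
w_t(F_t(z))=u(z)+\frac t2|\nabla u(z)|^2
\end{equation}
defines a smooth function $w$ of time and space near $(t,\gamma(t))$. The last term in \eqref{action} is the energy $\frac12\int_0^t|\partial_\tau F_\tau(z)|^2d\tau$ of a geodesic. By the first variation formula, its derivative in a direction $\xi\in T_z\Mfd$ is $\langle\partial_tF_t,dF_t\,\xi\rangle-\langle\nabla u,\xi\rangle$. Differentiating \eqref{action} first in $z$ and then in $t$, and using $|\partial_tF_t|=|\nabla u|$, we get
\[
(\nabla w_t)\circ F_t=\partial_tF_t,\qquad \partial_tw_t=-\tfrac12|\nabla w_t|^2 .
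\]
Thus $F_t$ is the flow of $\nabla w_t$, whose divergence with respect to $\nu$ is $\Delta_\nu w_t$. Liouville's formula gives
\[
m(t)=\Delta_\nu w_t(\gamma(t)).
\]
In particular $m(0)=\Delta_\nu u(x)$. By \eqref{bochner}, on $[0,T)$ we have
\[
m'=-\tfrac12\Delta_\nu|\nabla w_t|^2+\langle\nabla w_t,\nabla\Delta_\nu w_t\rangle
\le-\frac{m^2}{N}-\Ric_{N,\nu}(\dot\gamma,\dot\gamma)\le-\frac{m^2}{N}+Kd^2 .
\]

\emph{Lower bound.} Suppose $T<1$, so that $J(T)=0$. Fix $s\in(T,1)$ so close to $T$ that $\psi=\frac12\rho^2_{\gamma(s)}$ is smooth near $\gamma(T)$. Let $0<t<T$. Since $\rho(z,F_t(z))\le t|\nabla u(z)|$, \eqref{action} and \eqref{triangle} give
\[
\Big(w_t+\frac{\psi}{s-t}\Big)\circ F_t\ \ge\ u+\frac\psi s
\]
near $x$, with equality at $x$. The right side has a weak minimum at $x$. So $w_t+\psi/(s-t)$ has a weak minimum at $\gamma(t)$, and for $t$ close to $T$
\[
(\log J)'(t)=\Delta_\nu w_t(\gamma(t))\ge-\frac{\Delta_\nu\psi(\gamma(t))}{s-t}.
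\]
The last expression stays bounded as $t\uparrow T$. This contradicts $J(T)=0$, so $T=1$.
\end{proof}

\section{Measure Estimate}\label{sec ME}

\begin{proof}[Proof of Thm.\ref{ME}]
Every $y\in E$ belongs to a contact pair, so $E\subset F_1(A)$ by Lem.\ref{slide}. The map $F_1$ is $C^1$ near $A$, and the area formula gives
\[
\nu[E]\le\int_AJ_x(1)\,\nu(dx).
\]
It remains to integrate \eqref{ode}. Fix $x\in A$ and $\tau\in(0,1)$.

If $N=\infty$, then $(\log J)''\le Kd^2$, so
\[
\log J(\tau)\le\tau\Delta_\nu u(x)+\tfrac12Kd^2\tau^2 .
\]
If $N<\infty$, then $D=J^{1/N}$ satisfies $D''\le k^2D$. Multiply this by the nonnegative function $(\tau-t)\,\st(k(\tau-t))$ and integrate by parts over $[0,\tau]$. The result is
\[
0<D(\tau)\le\cosh(k\tau)+\tau\,\st(k\tau)\frac{\Delta_\nu u(x)}{N}.
\]
Letting $\tau\uparrow1$ proves both cases, as well as the assertion on the sign.
\end{proof}

\section{Measure Doubling and Normalization}\label{doubling}

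We turn to the Harnack inequalities. Rescaling $g$, we assume $R=1$; this replaces $K$ by $KR^2$ and $f$ by $R^2f$. Adding a constant to $V$, we assume $\nu[B_2]=1$. Then $\I(f)=\|f\|:=\|f\|_{L^N(B_2)}$, which we may suppose finite. The center of $B_2$ is denoted by $o$. The letters $c,C$ denote positive constants which depend only on $K$ and $N$, and may change from line to line.

We need one more standard result, the weighted Bishop-Gromov inequality (\cite{Qian}; Ch.18 of \cite{Villani}). It states that if $\Ric_{N,\nu}\ge-Kg$ on $B_s(z)$, then
\[
r\longmapsto\nu[B_r(z)]\Big/\int_0^r\Big(t\,\st\big(t\sqrt{K/(N-1)}\big)\Big)^{N-1}dt
\]
is nonincreasing on $(0,s]$. Consequently, for $z\in\overline B_1$ and $0<r\le1$,
\begin{equation}\label{volume}
\nu[B_{1+r}]\le\nu[B_1]+Cr,\qquad \nu[B_r(z)]\ge cr^N .
\end{equation}
The first inequality is immediate. For the second, let $z'$ be a midpoint of $o$ and $z$. Then $B_1(z)\supset B_{1/2}(z')$ and $B_1(z')\supset B_{1/2}(o)$, and all these balls lie in $B_2$. Now apply the comparison at $z$, $z'$ and $o$ in turn.

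We shall use Thm.\ref{ME} only when $E\subset\overline B_1$ and $d<1$. The geodesics then stay in $B_2$, so the curvature hypothesis holds. Note that $1\le\st(k)\le\cosh k$. If the theorem applies to a function $v$ with $\Delta_\nu v\le|f|$, then \eqref{ME finite} and Minkowski's inequality give
\begin{equation}\label{minkowski}
\nu[E]^{1/N}\le\cosh\big(d\sqrt{K/N}\big)\Big(\nu[A]^{1/N}+\frac{\|f\|}{a}\Big).
\end{equation}

\section{Proof of Harnack Inequalities I}\label{HI}

This section proves Thm.\ref{super}. Take any $\lambda>\inf_{B_1}u+\|f\|$, and replace $u$ and $f$ by $1+u/\lambda$ and $f/\lambda$. It then suffices to show $\int_{B_1}u^{p_0}d\nu\le C$ under the assumptions
\begin{equation}\label{normal}
u\ge1,\qquad \inf_{B_1}u\le2,\qquad\Delta_\nu u\le|f|,\qquad\|f\|\le1 .
\end{equation}
We first bound $\mu(z,r)=\min_{\overline B_r(z)}u$. As in \cite{Moser}, we pass to a logarithm. The resulting gradient term does the work of a barrier.

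\begin{lem}\label{growth}
Assume \eqref{normal}. There are $C_3\ge1$ and $\beta>0$, depending only on $K$ and $N$, such that $\mu(z,r)\le C_3r^{-\beta}$ for all $z\in\overline B_1$ and $0<r\le\frac14$.
\end{lem}

\begin{proof}
Let $b\ge1$ be a large constant, and put
\[
v=\log\Big(1+\frac{u}{\mu(z,2r)}\Big),\qquad a=\frac b{r^2},\qquad E=\overline B_{r/2}(z),\qquad A=A(a,E/B_2,v).
\]
Then $v\ge0$ and $\Delta_\nu v\le|f|-|\nabla v|^2$. Since $v=\log2$ at some point of $\overline B_{2r}(z)$, every contact pair satisfies
\[
v(x)+\frac a2\rho^2(x,y)\le\log2+\frac a2\Big(\frac{5r}2\Big)^2\le4b .
\]
Hence $v(x)\le4b$ and $\rho(x,y)\le3r$, and Thm.\ref{ME} applies with $d=\frac34$.

We claim that $A$ meets $\overline B_r(z)$. Otherwise $\rho(x,y)\ge r/2$ for all contact pairs, and Lem.\ref{slide} gives $|\nabla v(x)|^2=a^2\rho^2(x,y)\ge ab/4$. For $b\ge4N\cosh k$ it follows that
\[
0\le\cosh k+\st(k)\frac{\Delta_\nu v}{Na}\le\st(k)\frac{|f|}{Na}\qquad\text{on }A .
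\]
By \eqref{volume} and \eqref{ME finite}, $cr\le\nu[E]^{1/N}\le Cr^2/b$. This is false for a large $b=b(K,N)$, which proves the claim. Since $v\le4b$ on $A$, we obtain
\begin{equation}\label{min doubling}
\mu(z,r)\le L\,\mu(z,2r),\qquad L=e^{4b}.
\end{equation}

In particular $\mu(z,\frac14)\le L\mu(z',\frac14)$ whenever $z,z'\in\overline B_1$ and $\rho(z,z')\le\frac14$. Eight such steps lead from $z$ through $o$ to a minimum point of $u$ on $\overline B_1$. Thus $\mu(z,\frac14)\le2L^8$. Now apply \eqref{min doubling} $j$ times, where $\frac14<2^jr\le\frac12$. This gives the lemma with $\beta=\log_2L$ and $C_3=2L^8$.
\end{proof}

\begin{proof}[Proof of Thm.\ref{super}]
For $0<r\le\frac14$ put
\[
t=C_3r^{-\beta},\qquad a=t/r^2,\qquad A=A(a,\overline B_1/B_2,u).
\]
By Lem.\ref{growth}, applied at the vertex $y$, every contact pair satisfies
\[
u(x)+\frac a2\rho^2(x,y)\le t+\frac a2r^2<2t .
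\]
Hence $\rho(x,y)<2r$ and $A\subset B_{1+2r}\cap\{u<2t\}$. Use \eqref{minkowski} with $d=2r$. Since $\|f\|/a\le r^2$ and $\nu[A]\le1$, it gives $\nu[B_1]\le\nu[A]+Cr$. Therefore, by \eqref{volume},
\[
\nu[B_1\cap\{u\ge2t\}]\le\nu[B_{1+2r}]-\nu[A]\le Cr\le Ct^{-1/\beta}.
\]
This holds for all $t\ge4^\beta C_3$. Integrating in $t$ gives $\int_{B_1}u^{p_0}d\nu\le C$ for $p_0=1/(2\beta)$.
\end{proof}

\section{Proof of Harnack Inequalities II}\label{HII}

That an ABP estimate yields the local maximum principle for every $p>0$ goes back to Trudinger \cite{Tr}. We use one contact set, placed at a weighted maximum point of the kind familiar from the Krylov-Safonov theory. In this section $c,C$ may also depend on $p$.

\begin{proof}[Proof of Thm.\ref{sub}]
Put $q=N/p$ and $U=(\int_{B_1}(u^+)^pd\nu)^{1/p}$. Let $H$ be the maximum of $(1-\rho_o)^qu$ on $\overline B_1$, attained at $z$. We may assume $H>0$. Write $\delta=1-\rho_o(z)$ and $h=u(z)$, so that $H=\delta^qh\le h$. Let
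\[
\Omega=B_{\delta/2}(z),\quad s=2^{-q-3}\delta,\quad a=h/s^2,\quad E=\overline B_s(z),\quad A=A(a,E/\Omega,-u).
\]
By the choice of $z$, we have $u\le2^qh$ on $\overline\Omega$. Comparison with the point $z$ shows that every contact pair satisfies
\[
-u(x)+\frac a2\rho^2(x,y)\le-h+\frac a2s^2=-\frac h2 .
\]
Hence $u(x)\ge h/2$ and $\rho^2(x,y)\le2^{q+1}s^2\le(\delta/4)^2$. In particular $A\subset\Omega\subset B_1$, and Chebyshev's inequality gives $\nu[A]\le(2U/h)^p$. By \eqref{volume} and \eqref{minkowski} with $d=\frac14$,
\[
c\,\delta\le\Big(\frac{2U}{h}\Big)^{1/q}+\frac{\delta^2\|f\|}{h}
\le\delta\Big\{\Big(\frac{2U}{H}\Big)^{1/q}+\frac{\|f\|}{H}\Big\}.
\]
One of the two terms in braces is at least $c/2$, so $H\le C(U+\|f\|)$. Since $\sup_{B_{1/2}}u\le2^qH$ and $\nu[B_1]\le1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Thm.\ref{soln}]
Apply Thm.\ref{sub} with $p=p_0$, and then Thm.\ref{super}.
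\end{proof}

\section{Appendix: The Hypotheses}

The statements printed in the arXiv version of \cite{WZ} differ in three places from what its proofs use. We have followed the proofs. The examples below show that this is necessary; they are not used above.

\smallskip
$i)$ \textit{The opening.} Defn.1.1 of \cite{WZ} has $a\rho^2$, while Defn.3.1 and the proofs have $\frac a2\rho^2$. With $a\rho^2$, take $u=-\frac a2|z|^2$ on $B_r(0)\subset\R^n$, with $E=\overline B_{r/4}(0)$, $K=0$ and $N=n$. The contact set is then $\overline B_{r/2}(0)$, but the right side of \eqref{ME finite} is zero.

\smallskip
$ii)$ \textit{Curvature in the measure estimate.} Let $\Mfd=(\R/7\mathbb Z)\times\R^{n-1}$ be flat, and identify $\Omega=B_3(0)$ with a Euclidean ball. Choose a smooth $V$ with $V=-z_1$ on $\Omega$, so that $\Ric_{\infty,\nu}=0$ there. Put
\[
a=1,\quad E=\overline B_{1/8}(2e_1),\quad G=\overline B_{1/4}(-2e_1),\quad u(z)=-3z_1+10\,\mathrm{dist}_{\R^n}(z,G).
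\]
For $y\in E$, the function $-3z_1+\frac12\rho_y^2$ is $9$-Lipschitz on the Euclidean ball $\overline\Omega$. So all contact points lie in $G$. On $G$ we have $\rho_y(z)=|z+7e_1-y|$, and the contact point is $y-4e_1$. Thus $A=E-4e_1$, the function $u$ is smooth near $A$, and $\Delta_\nu u=-3$ there. But
\[
\nu[E]=e^4\nu[A]>\int_Ae^{\Delta_\nu u}\,d\nu .
\]
For $n<N<\infty$, take instead $e^{-V}=(z_1+4)^{N-n}$ on $\Omega$. Then $\Ric_{N,\nu}=0$ on $\Omega$ and $|1+\Delta_\nu u/N|<1$ on $A$, while $\nu[E]>\nu[A]$.

\smallskip
$iii)$ \textit{Curvature in the Harnack inequalities.} Thm.1.6--1.8 of \cite{WZ} print the bound on $B_R$, while Lem.8.1 there, on which they rest, assumes it on $B_{2R}$. On $\R^n$ with $N>n$, let $V=0$ on $B_R$, let $0\le u\in C_c^\infty(B_{R/2})$ be nonzero, and let $f=\Delta u$. By changing $V$ outside $B_R$ we can make $\nu[B_{2R}]$ arbitrarily large. The term containing $f$ then becomes arbitrarily small, and all three inequalities fail if the support of $u$ is small enough.

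\end{document}
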